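\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\seg}{\mathrm{seg}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[Standard conjectures and Chow varieties]{Grothendieck's standard conjectures\\ and linear systems on Chow varieties}
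\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 14C15, 14C20, 14C25, 14C30}

\begin{abstract}
A Hodge class of degree $2k$ on a complex projective manifold gives rise to line bundles on the Chow varieties of $(k-1)$-cycles. We prove that a single section, not vanishing at a suitable cycle of large degree, forces the existence of an algebraic cycle with the intersection numbers of the class. This yields a gap theorem: the positivity needed to remove base points in degree $d$ is either bounded or at least $d^\delta$, for an explicit $\delta>0$ depending only on the dimension. As an application, Grothendieck's standard conjectures over $\bbC$ are equivalent to any upper bound below this threshold. We do not prove such an upper bound.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $X$ be a connected smooth projective complex variety of dimension $n$, and let $h$ be the class of a very ample line bundle $\cO(1)$. For $i<n$, denote by $\Lambda_i\in H^{2i}(X\times X,\bbQ)$ the correspondence which inverts $h^{n-i}\colon H^i(X)\to H^{2n-i}(X)$ and is zero in all other degrees. It is a Hodge class. Grothendieck's standard conjecture $B(X)$ predicts that the classes $\Lambda_i$ are algebraic \cite{Grothendieck}. It implies conjecture $C^+(X)$, the algebraicity of the projector onto even cohomology, and conjecture $D(X)$, that numerically trivial cycles vanish in rational cohomology; see \cite{Kleiman}. Conjecture $B$ is known for surfaces and abelian varieties \cite{Kleiman,Lieberman}, for threefolds not of general type \cite{Tankeev}, and for various special families such as those of \cite{CM}. It is open for general threefolds.

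Tabuada \cite{Tabuada} showed that $C^+(X)$ and $D(X)$ depend only on the dg category of perfect complexes, and used this to transport them from one variety to another. The basic difficulty lies elsewhere: beyond codimension one, there is no general mechanism for producing cycles. Our results reduce this difficulty, in every codimension, to the existence of \emph{divisors}.

Fix $1\leq k\leq n-1$. Let $\cC_d$ be the Chow variety of effective $(k-1)$-cycles of degree $d$ on $X$; see \S\ref{sub:Chow}. We consider only those $d$ for which it is non-empty. A morphism $f\colon T\to\cC_d$ from a smooth projective curve corresponds to a $k$-cycle $\cZ_f$ on $T\times X$, and we call the push-forward $[f]$ of $\cZ_f$ to $X$ the cycle \emph{swept out} by $f$. Given $\alpha\in H^{2k}(X,\bbQ)$, we say that a line bundle or Cartier divisor on $\cC_d$ \emph{has class $\alpha$} if its degree along every such $f$ is $\alpha\cdot[f]$. We say that $\alpha$ is \emph{numerically equivalent} to a cycle $W$ of codimension $k$ if $\alpha\cdot Y=W\cdot Y$ for all $k$-cycles $Y$. If this holds for some $W$ with rational coefficients, we call $\alpha$ \emph{numerically algebraic}.

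\begin{theorem}\label{thm:main}
There are a non-zero effective $(k-1)$-cycle $Z_\ast$ on $X$ and a constant $C$ with the following property. Let $\alpha\in H^{2k}(X,\bbQ)$. Assume that some $\cC_d$ carries an effective Cartier divisor of class $\alpha$ which misses a point $NZ_\ast+Z'$, where $Z'$ is effective (possibly zero) and
$$N\geq C\,\bigl(1+|\alpha\cdot h^{n-k}|\bigr)^{3n^2+5n+1}\,.$$
Then $\alpha$ is numerically equivalent to an effective cycle with integer coefficients.
\end{theorem}

Only one divisor on one Chow variety is required, and no compatibility with the addition of cycles is assumed.

Now let $\alpha\in H^{2k}(X,\bbQ)$ be a Hodge class. Define $m_\alpha(d)$ to be the least $m$ such that, for some integers $1\leq a\leq m$ and $0\leq b\leq m$, the effective Cartier divisors of class $a\alpha+bh^k$ on $\cC_d$ have no common point. Put
$$\delta(n):=\frac{1}{3(n+1)^2}\,.$$

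\begin{theorem}[Gap theorem]\label{thm:gap}
Let $\alpha\in H^{2k}(X,\bbQ)$ be a Hodge class.
\begin{itemize}
\item[(i)] There are integers $a\geq 1$ and $b\geq 0$ such that every $\cC_d$ carries an ample line bundle of class $a\alpha+bh^k$. In particular, $m_\alpha(d)$ is finite.
\item[(ii)] If $\alpha$ is numerically algebraic, then $m_\alpha(d)$ is bounded.
\item[(iii)] Otherwise, $m_\alpha(d)\geq d^{\,\delta(n)}$ for all sufficiently large $d$.
\end{itemize}
\end{theorem}

This leads to the following criterion for the standard conjectures.

\begin{theorem}[Standard conjectures]\label{thm:standard}
Let $X$ be as above.
\begin{itemize}
\item[(i)] Conjecture $D(X)$ holds if and only if, for $1\leq k\leq n-1$, every Hodge class $\alpha\in H^{2k}(X,\bbQ)$ satisfies $m_\alpha(d)<d^{\,\delta(n)}$ for infinitely many $d$.
\item[(ii)] Conjecture $B(X)$ holds if and only if, for $2\leq i\leq n-1$, the class $\Lambda_i$ on $X\times X$ satisfies $m_{\Lambda_i}(d)<d^{\,\delta(2n)}$ for infinitely many $d$.
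\end{itemize}
\end{theorem}

In particular, the condition in (ii) implies $C^+(X)$ and $D(X)$, as well as their noncommutative versions \cite[Thm.~1.1]{Tabuada}.

\begin{example}[Threefolds]
For a threefold $X$, only $\Lambda_2$ occurs. Its line bundles live on the Chow varieties of curves in $X\times X$. Conjecture $B(X)$ holds if and only if $m_{\Lambda_2}(d)<d^{1/147}$ for infinitely many $d$.
\end{example}

\begin{example}[Koll\'ar's hypersurfaces]
Growth at least as fast as a power of $d$ does occur if one may not take multiples of the class. Let $X\subset\bbP^4$ be a very general hypersurface of degree $125$. Every curve on $X$ has degree divisible by $5$; see \cite{Trento}. Let $\alpha\in H^4(X,\bbZ)$ be the class with $\alpha\cdot h=1$. By Proposition \ref{prop:bundle} below, the Chow varieties of curves on $X$ carry line bundles of class $\alpha+bh^2$ for every integer $b$. None of these classes is numerically equivalent to an integral cycle. By Theorem \ref{thm:main}, for large $d$ such a line bundle on $\cC_d$ can be globally generated only if $b\geq d^{1/48}$.
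\end{example}

\begin{remark}[What is not proved]
These results fall short of the standard conjectures, and we do not deduce any new case of them. What remains is to improve the finiteness in Theorem \ref{thm:gap}(i) to an estimate such as $m_\alpha(d)=d^{o(1)}$. Effective freeness theorems like \cite{AS} do not give this. They concern adjoint bundles on smooth varieties, and their constants grow with the dimension.
\end{remark}

\begin{remark}[Earlier work]
Thomas \cite{Thomas} reduced the Hodge conjecture to the existence of certain nodal hypersurfaces. Brosnan--Fang--Nie--Pearlstein \cite{BFNP}, following Green and Griffiths, reduced it to the existence of singularities of normal functions. Our criterion asks instead for a section of a line bundle, subject only to non-vanishing at a point.

The passage from a cycle to a divisor or line bundle on a Chow variety is Mazur's incidence problem, studied by Barlet--Kaddar \cite{BK} and Ross \cite{Ross}. Theorem \ref{thm:main} is a numerical converse, and we know of no earlier result of this kind. Its proof uses two classical tools: the characterization of Chow forms due to Cayley and to Chow--van der Waerden \cite{CW} (see also \cite{GM}), and Brill's equations. The line bundles in Theorem \ref{thm:gap}(i) come from integrating cohomology classes over cycles, a method due to Andreotti--Norguet and Barlet; compare \cite{BK,Varouchas}.
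\end{remark}

\section{Preliminaries}

Throughout, $c:=n-k$.

\subsection{Chow varieties}\label{sub:Chow}
We use seminormal Chow varieties, as in \cite[\S I.3]{Kollar}. The following facts are standard; see also \cite{BM,GT}.

The scheme $\cC_d$ is projective. Its classical topology is that of weak convergence of currents, and supports vary continuously. A continuous function on an open subset of $\cC_d(\bbC)$ is holomorphic if it is so on a dense Zariski open subset. Similarly, a continuous rational map is a morphism.

Equidimensional families of effective cycles over a smooth base define morphisms to $\cC_d$. Addition of cycles is a morphism, and so is pull-back along a projective bundle. The Chow coordinates define an ample, globally generated line bundle of class $h^k$, which we call the \emph{Chow bundle}.

\subsection{Chow forms}
Let $e\geq2$, and let $V\subseteq H^0(X,\cO(e))$ be a subspace which embeds $X$ in the projective space of lines in $V^\ast$. The image contains no line, since all its curves have degree divisible by $e$. We write $\widehat{Y}\subset V^\ast$ for the cone over a subvariety $Y\subseteq X$.

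Let $G(V)$ be the Grassmannian of $(c+1)$-dimensional subspaces of $V$. A section of $\cO(M)$ on $G(V)$ is a polynomial $\theta$ on $V^{c+1}$ which transforms under $\GL_{c+1}$ by $\det^M$. We write points of $V^{c+1}$ as $\sigma=(s,t)$ with $s\in V^c$, and denote by $Y_s\subset X$ the zero scheme of $s$. For general $s$, the variety $Y_s$ is smooth and irreducible of dimension $k$, and it spans the linear space $\{s=0\}$.

An effective $c$-cycle $W$ has a Chow form $\Ch_W$, defined up to a scalar, which determines $W$; see \cite[Ch.~3--4]{GKZ}. It is a section of $\cO(M)$ with $M=W\cdot(eh)^c$. If $W\cap Y_s$ is finite, and $\sum i_x x$ is the zero-cycle cut on $W$ by $s$, then
\begin{equation}\label{eq:product}
\Ch_W(s,t)=\kappa\prod_x t(x)^{i_x}\qquad\text{for some }\kappa\neq0\,.
\end{equation}
If $V_0\subseteq V$ also embeds $X$, then $\Ch_W$ restricts on $G(V_0)$ to the Chow form of $W$ for that embedding. We need the following version of the classical characterization of Chow forms, and include a proof.

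\begin{lemma}\label{lem:Cayley}
Let $\theta\neq0$ be a section of $\cO(M)$ on $G(V)$, with $M\geq1$. Assume that for general $s$ there are $y_1,\ldots,y_M\in\widehat{Y}_s$ with $\theta(s,t)=\prod_i t(y_i)$. Then $\theta$ is the Chow form of an effective $c$-cycle on $X$.
\end{lemma}

\begin{proof}
The irreducible factors of $\theta$ are semi-invariant under $\GL_{c+1}$ and inherit the hypothesis. So we may assume that $\theta$ is irreducible. Its zero locus $\Theta\subset V^{c+1}$ then dominates $V^c$.

For $\sigma\in\Theta$, write $d\theta_\sigma=(\xi_1,\ldots,\xi_{c+1})\in(V^\ast)^{c+1}$. Differentiating the product shows that $\xi_{c+1}$ lies in $\widehat X$ and is annihilated by all the $\sigma_i$. This holds for general $\sigma\in\Theta$, hence for all. By $\GL_{c+1}$-invariance, the same is true of every linear combination of the $\xi_i$. As $X$ contains no line, at a smooth point of $\Theta$ the $\xi_i$ span a one-dimensional space. We obtain a morphism $y\colon\Theta_{\mathrm{sm}}\to X$ such that all the $\sigma_i$ vanish at $y(\sigma)$.

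At a general point all the $\xi_i$ are non-zero. The form $t=\sigma_{c+1}$ then lies on exactly one of the hyperplanes making up $\{\theta(s,\cdot)=0\}$, namely that of the forms vanishing at $y(\sigma)$. Moving $t$ inside this hyperplane keeps $\sigma$ in $\Theta$ and does not change $y$. By symmetry, the same holds for each $\sigma_i$. Hence $dy$ kills the space
$$\{\dot\sigma\in V^{c+1} \mid \dot\sigma_i(y)=0\text{ for all }i\}\,,$$
which has codimension $c$ in $T_\sigma\Theta$. So the closure $W$ of the image of $y$ has dimension at most $c$.

The tuples with a common zero on $W$ form an irreducible variety of codimension at least $c+1-\dim W$, which contains the hypersurface $\Theta$. Therefore $\dim W=c$ and $\Theta$ is the Chow hypersurface of $W$.
\end{proof}

\subsection{Brill's equations}
By Brill's theorem \cite[Ch.~4, \S2]{GKZ}, the forms of degree $M$ which split into linear factors are the common zeros of a set of homogeneous polynomials of degree $M+1$ in the coefficients. We need a variant in which the factors lie on a given variety.

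Let $Y$ be an irreducible projective variety of degree $b$ which spans its ambient space, and let $A=\bigoplus_j A_j$ be its homogeneous coordinate ring. Fix $M\geq1$ and put $r:=M+b$. In the space of forms of degree $M$ on $A_1$, let $K(Y)$ be the cone of forms $t\mapsto\prod_{i=1}^M t(y_i)$ with $y_i\in\widehat Y$. The polynomials of degree $r$ on this space are spanned by the products
$$P_{t_1,\ldots,t_r}\colon\theta\longmapsto\theta(t_1)\cdots\theta(t_r)\,,\qquad t_j\in A_1\,.$$
Let $J(Y)$ be the space of those polynomials of degree $r$ which vanish on $K(Y)$.

\begin{lemma}\label{lem:Brill}
With this notation:
\begin{itemize}
\item[(i)] A linear functional on the polynomials of degree $r$ kills $J(Y)$ if and only if it is given by $P_{t_1,\ldots,t_r}\mapsto\Psi(t_1\cdots t_r)$ for a form $\Psi$ of degree $M$ on $A_r$.
\item[(ii)] The common zero set of $J(Y)$ is $K(Y)$.
\end{itemize}
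\end{lemma}

\begin{proof}
As a function of $(y_1,\ldots,y_M)\in\widehat Y^M$, the polynomial $P_{t_1,\ldots,t_r}$ is the tensor $(t_1\cdots t_r)^{\otimes M}\in A_r^{\otimes M}$. Thus $J(Y)$ is the kernel of the resulting linear map to $A_r^{\otimes M}$, and (i) follows.

Let $\theta\neq0$ be a common zero of $J(Y)$. Since $r\geq M+1$, it satisfies Brill's equations. Hence $\theta(t)=\prod_i t(y_i)$ with $y_i\in A_1^\ast$. Choose $t_0$ with $\theta(t_0)\neq0$, and rescale so that $t_0(y_i)=1$ for all $i$. Apply (i) to evaluation at $\theta$. As $t_0^r+\varepsilon t^r$ is a product of linear forms, we get
$$\Psi(t_0^r+\varepsilon t^r)=\prod_i\bigl(1+\varepsilon\, t(y_i)^r\bigr)\,.$$
Differentiate at $\varepsilon=0$. Since $r$-th powers span $\mathrm{Sym}^rA_1$, the functional $f\mapsto\sum_i f(y_i)$ on $\mathrm{Sym}^rA_1$ factors through $A_r$.

Suppose that $y_1\notin\widehat Y$. There is a form of degree $b$ which vanishes on $Y$ but not at $y_1$. For each $y_i\neq y_1$, multiply it by a linear form vanishing at $y_i$ but not at $y_1$. Then multiply by a power of $t_0$ to reach degree $r$. The result $f$ vanishes on $Y$, while $\sum_if(y_i)\neq0$. This contradiction proves (ii).
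\end{proof}

\subsection{Segre classes}
Call a non-zero vector bundle $E$ on $X$ \emph{positive} if it is a quotient of a direct sum of line bundles $\cO(a)$ with $a\geq1$. The tautological class $\xi$ on the bundle $\pi\colon\bbP(E)\to X$ of rank one quotients is then very ample. Put $\seg_j(E):=\pi_\ast\xi^{\mathrm{rk}(E)-1+j}$. The next lemma is a variant of an argument of Kleiman \cite{KleimanGr}.

\begin{lemma}\label{lem:Segre}
For $j\geq1$ and $\beta\in CH^j(X)_\bbQ$, there are a positive bundle $E$ and rational numbers $\lambda>0$ and $\mu$ such that $\seg_j(E)=\lambda\beta+\mu h^j$.
\end{lemma}

\begin{proof}
Every vector bundle is a subbundle of some $\cO(a)^{\oplus q}$, $a\geq 1$, with positive quotient. So, modulo the classes $[\cO(a)]$, the negative of any vector bundle is a positive bundle. Applying this twice and taking direct sums, we see that every element of $K_0(X)$ is a positive bundle modulo these classes.

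Since the Chern character is an isomorphism over $\bbQ$, there is a positive $E$ such that $\ch(E)$ is a positive multiple of $\beta$ plus a polynomial in $h$. Now use the identity $\sum_i\seg_i(E)=\exp\bigl(\sum_{i\geq1}(i-1)!\,\ch_i(E)\bigr)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We restrict the divisor to sums of $N$ complete intersections and obtain a symmetric tensor. This tensor annihilates the equations of Lemma \ref{lem:Brill}, and for large $N$ this forces them to have a solution. The solution is the Chow form of a cycle, whose intersection numbers we compute with certain degenerate pencils.

\subsection{Choices}
Let $\beta_1,\ldots,\beta_l$ be $k$-cycles whose classes span the algebraic part of $H^{2c}(X,\bbQ)$. Apply Lemma \ref{lem:Segre} to the cycles $\pm\beta_i$, and call the resulting $2l$ bundles the \emph{test bundles}. Fix an integer $e$ larger than all the positive integers $\seg_c(E)\cdot h^k$, where $E$ runs over the test bundles.

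Put $V:=H^0(X,\cO(e))$ and $G:=G(V)$. Choose a subspace $V_0\subseteq V$ of dimension at most $2n+2$ which embeds $X$. Let $G^\circ\subseteq G$ be the open set of those $g$ whose zero scheme has dimension $k-1$, and let $Z_g$ be the corresponding cycle. Choose $g_\ast\in G(V_0)\cap G^\circ$ and put $Z_\ast:=Z_{g_\ast}$.

A general line of $G$ lies in $G^\circ$ and sweeps out a variety $Y_s$. In particular, $G\setminus G^\circ$ has codimension at least two. Choose a smooth projective birational model $\widetilde G\to G$, an isomorphism over $G^\circ$, on which $g\mapsto Z_g$ is a morphism to the Chow variety.

\subsection{Test pencils}
A \emph{test pencil} for $E$ consists of a reduced $k$-cycle $Y$ of class $\seg_c(E)$, forms $s\in V^c$ and $u\in V$ vanishing on $Y$, and a form $u'\in V$, such that:
\begin{itemize}
\item the scheme $Y_s$ has dimension $k$, and its cycle is $Y+R$, where $R$ has no component in common with $Y$;
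\item the form $u'$ is non-zero on each component of $Y$, and $u,u'$ are linearly independent on each component of $R$.
\end{itemize}
These data define a family of $(k-1)$-cycles
$$Z(\tau):=Y\cdot\{u'=0\}+R\cdot\{u+\tau u'=0\}\,,\qquad\tau\in\bbP^1\,,$$
which sweeps out $R$. For $\tau\neq0$, the cycle $Z(\tau)$ is $Z_g$ with $g=\langle s,u+\tau u'\rangle\in G^\circ$. Hence the family comes from a morphism $\bbP^1\to\widetilde G$. We say that the pencil is \emph{adapted} to an effective $c$-cycle $W$ if $Z(0)$ and $W$ are disjoint.

\begin{lemma}\label{lem:pencils}
For each test bundle $E$ there is an algebraic family of test pencils, parametrized by an irreducible variety $\cT$, such that for any given $W$ the general member is adapted to $W$.
\end{lemma}

\begin{proof}
As $E$ is globally generated, there are a morphism $\varphi$ from $X$ to a Grassmannian and a Schubert variety $\Sigma$ of codimension $c$ with $\seg_c(E)=\varphi^\ast[\Sigma]$. We apply Kleiman's transversality theorem \cite{KleimanTr} to a general translate $\gamma\Sigma$. The set $Y:=\varphi^{-1}(\gamma\Sigma)$ has pure dimension $k$. The inverse image is smooth outside $\varphi^{-1}(\gamma\Sigma_{\mathrm{sing}})$, which has smaller dimension. Thus $Y$, with its reduced structure, has class $\seg_c(E)$. For given $W$ and general $\gamma$, the same theorem shows that $W\cap Y$ is finite and lies in the smooth locus of $Y$.

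Since $\deg Y<e$, the forms in $H^0(\cI_Y(e))$ cut out $Y$ as a set and generate $\cI_Y$ at its smooth points; use cones over $Y$, as in \cite{Mumford}. So general $s$ and $u$ vanishing on $Y$, together with a general $u'$, define a test pencil. For general $s$ we also have that $Y_s$ coincides with $Y$ near $W\cap Y$, and meets $W\setminus Y$ in a finite set. Hence $W\cap R$ is finite and disjoint from $Y$. A general $u$ has no zero on $W\cap R$, and a general $u'$ has none on $W\cap Y$. The pencil is then adapted to $W$.

For $\gamma$ in a dense open subset of the general linear group, the spaces $H^0(\cI_Y(e))^{c+1}\times V$ form a vector bundle. We take for $\cT$ a dense open subset of its total space over which the data are test pencils and the cycles $Z(0)$ form an algebraic family.
\end{proof}

\subsection{The symmetric tensor}
Let $D\subset\cC_d$ be an effective Cartier divisor of class $\alpha$ which misses $NZ_\ast+Z'$. Consider the morphism
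$$\widetilde G^N\longrightarrow\cC_d\,,\qquad(g_1,\ldots,g_N)\longmapsto Z_{g_1}+\cdots+Z_{g_N}+Z'\,.$$
It is invariant under permutations, and $\widetilde G$ is rational. So $\cO(D)$ pulls back to $L^{\boxtimes N}$ for a line bundle $L$ on $\widetilde G$. The degree of $L$ on a curve is the value of $\alpha$ on the cycle swept out by that curve.

Put $H:=H^0(\widetilde G,L)$. The equation of $D$ pulls back to a tensor $F\in H^{\otimes N}$ with $F(g_\ast,\ldots,g_\ast)\neq0$. Permutations multiply $F$ by scalars, and evaluation at this point shows that $F$ is symmetric.

We have $L|_{G^\circ}\simeq\cO(M)$, where $M=\alpha\cdot(eh)^c$ is the degree of $L$ on a general line. Hence $H$ is a non-zero subspace of $H^0(G,\cO(M))$, and $M\geq0$.

\subsection{Finitely many pencils}
Put $w_0:=\dim H^0(G(V_0),\cO(M))$. The effective $c$-cycles $W$ with $W\cdot(eh)^c=M$ form a variety of dimension less than $w_0$. By Lemma \ref{lem:pencils}, for each such $W$ the $w_0$-tuples of pencils none of which is adapted to $W$ have codimension at least $w_0$ in $\cT^{w_0}$. Consequently, a general $w_0$-tuple contains, for \emph{every} such $W$, a pencil adapted to $W$. Choose such a tuple for each test bundle.

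For the $j$-th of these $2lw_0$ pencils, let $V_j\subseteq V$ be the span of $V_0$, $s$, $u$ and $u'$. Let $\overline H$ be the image of the restriction map
$$H\longrightarrow\bigoplus_{j\geq1}H^0(G(V_j),\cO(M))\,,$$
and put $w:=\dim\overline H$. Since $c+1\leq n$, we have $\dim G(V_0)\leq n(n+2)$ and $\dim G(V_j)\leq n(2n+3)$. Hence $w\leq C_1(1+M)^{3n^2+5n}$, with $C_1$ independent of $\alpha$ and $D$.

Put $r:=M+(eh)^n$. We fix the constant $C$ of the theorem so large that the hypothesis on $N$ implies
\begin{equation}\label{eq:N}
N\geq rw\,.
\end{equation}

\subsection{Construction of the cycle}
We claim that there are $\theta\in H$ and an effective $c$-cycle $W$ such that $\theta$ restricts on every $G(V_j)$ to the Chow form of $W$. If $M=0$, take $W=0$ and any $\theta\neq0$. Assume now that $M\geq1$.

The image of $F$ in $\overline H^{\otimes N}$ is non-zero, because $g_\ast\in G(V_j)$. We regard it as a linear functional $\overline F$ on the polynomials of degree $N$ on $\overline H$. Its value on a product of evaluations at points $g_1,\ldots,g_N$ is $F(g_1,\ldots,g_N)$.

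Fix $j$ and a general $s\in V_j^c$. Let $A$ be the homogeneous coordinate ring of $Y_s$ for the embedding given by $V_j$. Then $A_1=V_j/\langle s\rangle$, and $Y_s$ has degree $(eh)^n$. Pull back the polynomials of $J(Y_s)$ along the linear map $\theta\mapsto\theta(s,\cdot)$ on $\overline H$. Let $I$ be the ideal generated by all these pull-backs, as $j$ and $s$ vary.

Let us show that $\overline F$ kills the degree $N$ part $I_N$. Evaluations at points of $G^\circ\cap\bigcup_jG(V_j)$ span $\overline H^\ast$. So, by Lemma \ref{lem:Brill}(i), it suffices to find, for fixed such points $g_{r+1},\ldots,g_N$, a form $\Psi$ of degree $M$ on $A_r$ with
\begin{equation}\label{eq:factor}
F\bigl((s,t_1),\ldots,(s,t_r),g_{r+1},\ldots,g_N\bigr)=\Psi(t_1\cdots t_r)\,.
\end{equation}
Write $|A_r|$ for the projective space of lines in $A_r$, and consider the morphism
$$|A_r|\longrightarrow\cC_d\,,\qquad f\longmapsto\mathrm{div}_{Y_s}(f)+Z_{g_{r+1}}+\cdots+Z_{g_N}+Z'\,.$$
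A line of $|A_r|$ sweeps out $Y_s$, so $\cO(D)$ pulls back to $\cO(M)$. Let $\Psi$ be the pull-back of the equation of $D$. The divisor of $t_1\cdots t_r$ on $Y_s$ is $\sum_iZ_{\langle s,t_i\rangle}$. The two sides of \eqref{eq:factor} are therefore pull-backs of the same section along the same morphism $|A_1|^r\to\cC_d$, and they agree after rescaling $\Psi$. Thus $\overline F(I_N)=0$.

Suppose that $I$ had no zero in $\overline H$ other than the origin. It would then contain a regular sequence of $w$ forms of degree $r$, and hence all forms of degree greater than $w(r-1)$. By \eqref{eq:N} this would give $\overline F=0$. So $I$ has a non-trivial zero, which we lift to $\theta\in H$.

By Lemmas \ref{lem:Brill}(ii) and \ref{lem:Cayley}, the restriction of $\theta$ to each $G(V_j)$ is zero or a Chow form. At least one restriction is non-zero, so the restriction to $G(V_0)$ is the Chow form of a cycle $W$. Since every $G(V_j)$ contains $G(V_0)$, all the restrictions are non-zero and are Chow forms of this same $W$. This proves the claim. Note that
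\begin{equation}\label{eq:degree}
W\cdot(eh)^c=M=\alpha\cdot(eh)^c\,.
\end{equation}

\subsection{Intersection numbers}
Let $E$ be a test bundle. Among the chosen pencils for $E$, take one adapted to $W$, and let $f\colon\bbP^1\to\widetilde G$ be the associated morphism. The line bundle $f^\ast L$ has degree $\alpha\cdot R$.

Away from $\tau=0$, the section $f^\ast\theta$ is given by \eqref{eq:product} with $t=u+\tau u'$. A point $x$ of $W\cdot Y$ contributes the factor $\tau u'(x)$, where $u'(x)\neq0$. A point $x$ of $W\cdot R$ contributes $u(x)+\tau u'(x)$, where $u(x)\neq0$. Hence $f^\ast\theta$ is non-zero and has exactly $W\cdot R$ zeros on $\bbP^1\setminus\{0\}$, counted with multiplicity. It is regular at $\tau=0$, because $\theta\in H$. Therefore $\alpha\cdot R\geq W\cdot R$.

As $Y+R$ has class $(eh)^c$, equation \eqref{eq:degree} turns this into
$$(W-\alpha)\cdot\seg_c(E)\geq0\,.$$
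Now $\seg_c(E)=\pm\lambda\beta_i+\mu h^c$ with $\lambda>0$, and $(W-\alpha)\cdot h^c=0$. Both signs occur among the test bundles, so $(W-\alpha)\cdot\beta_i=0$ for all $i$. Thus $\alpha$ is numerically equivalent to $W$. \qed

\section{Proof of Theorem \ref{thm:gap}}

We first construct the line bundles. Since $\cC_d$ may be singular, the Lefschetz theorem on $(1,1)$-classes does not apply directly.

\begin{proposition}\label{prop:bundle}
For every Hodge class $\alpha\in H^{2k}(X,\bbZ)$ and every $d$, there is a line bundle of class $\alpha$ on $\cC_d$.
\end{proposition}

\begin{proof}
We work in the classical topology, and put $p:=k-1$. Consider the closed subset $S:=\{(Z,x)\mid x\in|Z|\}$ of $\cC_d\times X$, with its projections $\rho\colon S\to\cC_d$ and $q\colon S\to X$. Let $\Omega^{\leq p}$ be the complex $\cO_X\to\cdots\to\Omega_X^p$. By proper base change, the stalk of $R^i\rho_\ast q^{-1}\Omega^{\leq p}$ at $Z$ is $\varinjlim_U\bbH^i(U,\Omega^{\leq p})$, where $U$ runs over the neighbourhoods of $|Z|$ in $X$.

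The set $|Z|$ is covered by $p+1$ affine open subsets of $X$. By Siu's theorem \cite{Siu}, a Stein subvariety has a basis of Stein neighbourhoods. So $|Z|$ has a basis of neighbourhoods which are unions of $p+1$ Stein open sets. On these, coherent cohomology vanishes above degree $p$. It follows that $R^i\rho_\ast q^{-1}\Omega^{\leq p}=0$ for $i>2p$. Also $R^i\rho_\ast\bbZ=0$ for $i>2p$.

A germ of $R^{2p}\rho_\ast q^{-1}\Omega^{\leq p}$ is represented by a smooth $2p$-form $\eta$ on some $U$, with $d\eta$ in the step $F^{p+1}$ of the Hodge filtration on forms. The form $\eta$ is determined up to exact forms and forms in $F^{p+1}$. Hence $Z\mapsto\int_Z\eta$ is a well defined germ of continuous function.

This function is holomorphic. It suffices to check this on a dense smooth Zariski open subset of $\cC_d$. We may choose that subset so that, locally, the components of the universal cycle are resolved by smooth proper families. There, $\bar\partial\int_Z\eta$ is the fibre integral of the $(p,p+1)$-component of $d\eta$, which is zero. If $\eta$ comes from an integral cohomology class, the function is integer-valued. We obtain a commutative square in the derived category of sheaves on $\cC_d$:
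$$
\begin{array}{ccc}
R\rho_\ast\bbZ&\longrightarrow&\bbZ[-2p]\\
\downarrow&&\downarrow\\
R\rho_\ast q^{-1}\Omega^{\leq p}&\longrightarrow&\cO_{\cC_d}[-2p]\,.
\end{array}
$$
Let $\widehat\alpha\in H^2(\cC_d,\bbZ)$ be the image of $q^\ast\alpha$ under the top row. Being a Hodge class, $\alpha$ vanishes in $\bbH^{2k}(X,\Omega^{\leq p})=H^{2k}(X,\bbC)/F^k$. So $\widehat\alpha$ vanishes in $H^2(\cC_d,\cO)$. By the exponential sequence and GAGA, it is the first Chern class of an algebraic line bundle.

Finally, let $f\colon T\to\cC_d$ be a morphism from a smooth projective curve. The base change of $S$ is the support $|\cZ_f|$, and the top row gives a functional $H^{2k}(|\cZ_f|,\bbZ)\to H^2(T,\bbZ)=\bbZ$. The source is generated by classes supported in small polydiscs around general points, on which the map to $T$ is a product projection. On such classes the functional agrees with evaluation on $\cZ_f$, by Fubini's theorem. Hence $\deg f^\ast\widehat\alpha=\alpha\cdot[f]$.
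\end{proof}

We now prove (i). Choose $a\geq1$ such that $a\alpha$ is integral, and represent $a\alpha$ by a closed real $(k,k)$-form $\eta$. Let $\omega$ be a K\"ahler form of class $h$. By compactness, for some $b\geq1$ the form $\eta+(b-1)\omega^k$ is non-negative on all complex tangent $k$-planes. A line bundle of class $a\alpha+(b-1)h^k$ exists by Proposition \ref{prop:bundle}, and is then nef. Its product with the Chow bundle is ample. A high power of this product is globally generated, and its general sections give Cartier divisors without common point.

For (ii), let $\alpha$ be numerically equivalent to $\beta\in CH^k(X)_\bbQ$. By Lemma \ref{lem:Segre}, there is a positive bundle $E$ with $\seg_k(E)=\lambda\beta+\mu h^k$ and $\lambda>0$. Pull-back of cycles along $\pi\colon\bbP(E)\to X$ maps $\cC_d$ to a finite union of Chow varieties of $(\bbP(E),\xi)$. Their Chow bundles pull back to a globally generated line bundle on $\cC_d$, whose degree along a curve $f$ is
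$$\xi^{\mathrm{rk}(E)-1+k}\cdot\pi^\ast[f]=\seg_k(E)\cdot[f]\,.$$
So this line bundle has class $\lambda\alpha+\mu h^k$. Take a power to clear denominators, and multiply by a power of the Chow bundle of $\cC_d$. We get a globally generated line bundle of class $a\alpha+bh^k$, with integers $a\geq1$ and $b\geq0$ independent of $d$.

For (iii), let $d_\ast$ be the degree of $Z_\ast$. In each residue class modulo $d_\ast$ which contains the degree of an effective $(k-1)$-cycle, fix one such cycle $Z'$. For large $d$, the variety $\cC_d$ then has a point $NZ_\ast+Z'$ with $N\geq d/(2d_\ast)$.

Suppose that $m_\alpha(d)<d^{\,\delta(n)}$. Then this point is missed by an effective Cartier divisor of class $a\alpha+bh^k$, with $a\geq1$ and $|(a\alpha+bh^k)\cdot h^c|=O(d^{\,\delta(n)})$. Since $(3n^2+5n+1)\,\delta(n)<1$, Theorem \ref{thm:main} applies once $d$ is large enough. It shows that $a\alpha+bh^k$, and hence $\alpha$, is numerically algebraic. \qed

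\section{Proof of Theorem \ref{thm:standard}}

By Theorem \ref{thm:gap}, the stated bound for a Hodge class holds if and only if the class is numerically algebraic.

We start with (i). Assume $D(X)$. Then a Hodge class of degree $2k$ defines a linear form on $k$-cycles modulo numerical equivalence. The intersection pairing modulo numerical equivalence is perfect, so the class is numerically algebraic. Conversely, assume that all Hodge classes are numerically algebraic. A numerically trivial cycle is then orthogonal to all Hodge classes. By the Hodge--Riemann relations, the intersection pairing on Hodge classes is non-degenerate, so the cycle is homologically trivial.

We turn to (ii). If $B(X)$ holds, the classes $\Lambda_i$ are algebraic. For the converse, recall that $\Lambda_0$ and $\Lambda_1$ are always algebraic \cite{Kleiman}. Let $2\leq i\leq n-1$. Assume that $\Lambda_j$ is algebraic for $j<i$, and that $\Lambda_i$ is numerically equivalent to an algebraic class $u\in H^{2i}(X\times X,\bbQ)$. We show that $\Lambda_i$ is algebraic.

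For $j<i$, the K\"unneth projectors $\pi^j=\Lambda_jh^{n-j}$ and $\pi^{2n-j}=h^{n-j}\Lambda_j$ are algebraic. Replace $u$ by
$$\Bigl(1-\sum_{j<i}\pi^j\Bigr)\circ u\circ\Bigl(1-\sum_{j<i}\pi^{2n-j}\Bigr)\,.$$
This operation fixes $\Lambda_i$ and preserves numerical equivalence. The new $u$ maps $H^{2n-i}(X)$ to $H^i(X)$ and is zero in all other degrees.

Put $v:=u\circ h^{n-i}$. For $j\geq0$, intersect $\Lambda_i$ and $u$ with the transpose of the algebraic correspondence $h^{n-i}\circ v^j$. The Lefschetz trace formula gives
$$\tr\bigl(v^j\mid H^i(X)\bigr)=\tr\bigl(v^{j+1}\mid H^i(X)\bigr)\,.$$
All these traces thus equal $\dim H^i(X)$, so $v$ is unipotent on $H^i(X)$. Its inverse there is $P(v)$ for a polynomial $P$ with rational coefficients. Therefore $\Lambda_i=P(v)\circ u$ is algebraic, and $B(X)$ follows by induction on $i$. \qed

\end{document}
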